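# A short proof of the Darboux formula for killed Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov and Yuan expressed the transition density of the Darboux transform of a killed Brownian motion in terms of the original density. We give a short proof that treats all boundary types at once. The invariance of the seed function and its derivative form a 2×2 linear system, and solving it replaces the boundary analysis. The same argument proves their Siegmund duality theorem. It also shows that the formula needs neither of their two technical assumptions: one always holds, and the other can fail.

## 1. The theorem

Let $I=(l,r)\subseteq\mathbb R$, let $c\ge0$ be continuous on $I$, and let $Y$ be Brownian motion on $I$ killed at rate $c$. An endpoint is *non-singular* if it is finite and $c$ is integrable near it. At each such endpoint $Y$ has a killing, reflecting or elastic boundary condition. At $l$, the first reads $f(l+)=0$ and the other two read $f'(l+)=\gamma f(l+)$ with $0\le\gamma<\infty$. Let $p_t(x,y)$ be the transition density of $Y$.

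Let $h:I\to(0,\infty)$ be a Borel function that is *$\lambda$-invariant* for some $\lambda\in\mathbb R$:
$$
\mathbb E_x[h(Y_t)]=e^{\lambda t}h(x),\qquad x\in I,\ t>0. \tag{1}
$$
Lemma 3 below shows that $h\in C^2(I)$. Fix $\kappa\in\mathbb R$ and put
$$
\beta=h'/h,\qquad \tilde c=\kappa+\beta^2-c .
$$
Throughout, $W$ is a Brownian motion and $\zeta$ is the exit time from $I$ of the process under consideration. Let $Z$ solve $dZ_t=dW_t-\beta(Z_t)\,dt$ and be killed at $\zeta$. For Borel $f\ge0$, define
$$
\widetilde P_tf(x)=\frac{e^{-(\kappa+\lambda)t}}{h(x)}\,\mathbb E_x\big[(hf)(Z_t);\,t<\zeta\big]. \tag{2}
$$

**Theorem 1.** *Assume (1).*

**(a)** *For $t>0$, the operator $\widetilde P_t$ has the continuous kernel*
$$
\tilde p_t(x,y)=e^{-(\kappa+2\lambda)t}\,\frac{h(x)}{h(y)}\,\partial_x\left[\frac1{h(x)}\int_y^r p_t(x,z)h(z)\,dz\right],\qquad x,y\in I. \tag{3}
$$

**(b)** *For Borel $f\ge 0$,*
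$$
\widetilde P_tf(x)=\mathbb E_x\Big[f(W_t)\,e^{-\int_0^t\tilde c(W_u)\,du};\ t<\zeta\Big].
$$

**(c)** *If $Y$ is reflecting or elastic at a non-singular endpoint, then $\tilde c$ is integrable near that endpoint.*

This contains the main theorem of Kuznetsov and Yuan [KY, Theorem 4.8]. They assume the following.

- **Assumption 4.1:** $\mathfrak m_h:=\sup_I(c-\beta^2)$ is finite.
- **Assumption 4.3:** the Doob $h$-transform of $Y$ is reflecting at each of its non-singular endpoints.

Their process $\widetilde X$ is our $Z$, and their Darboux transform $\widetilde Y$ is defined by (2) with $\kappa=\mathfrak m_h$. For this $\kappa$ we have $\tilde c\ge0$. So (b) shows that $\widetilde Y$ exists and is Brownian motion killed at rate $\tilde c$ and on leaving $I$. Part (a) is their density formula. Parts (b) and (c) give their last assertion: a non-singular reflecting or elastic endpoint of $Y$ is a non-singular killing endpoint of $\widetilde Y$.

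## 2. Previous work and what is new

The only earlier proof I know in this generality is that of [KY]. Its core is a version of Siegmund duality [S] for conservative reflecting diffusions [KY, Theorem 3.1]. To prove that duality, they:

1. pass to natural scale;
2. match the Feller boundary types of the process and its dual;
3. identify the dual fundamental solutions from their boundary values;
4. compute the dual Green function and compare the two resolvents.

Separate arguments establish the boundary condition of $h$ (their Appendix B), the boundary condition of the Doob transform (Proposition 4.4), and the excessivity of $h$ for the dual (Proposition 4.6).

There are other proofs of Siegmund duality for diffusions. Cox and Rösler [CR] use birth-and-death approximations. Warren and Watanabe [WW, Lemma 3.1] integrate the resolvent equation on a half-line, using the boundary condition at $0$. Assiotis, O'Connell and Warren [AOW, Lemma 2.2] extend that method to the various Feller boundary types; see also Foucart [F, Theorem 6.1]. To deduce (3) from these results, one must first identify the boundary behaviour of the Doob transform.

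Short proofs of related intertwining relations are known in more regular settings. Bonnefont and Joulin [BJ] treat smooth coefficients on the line or a compact interval. Quastel and Rodriguez [QR, Appendix G] treat time-dependent potentials on the line by differentiating a stochastic flow.

**What is new.** The proof of (3) below consists of a linear system (Lemma 3) and one application of Itô's formula. It uses no boundary classification, no boundary condition for $h$, no change of scale and no dual Green function. It never constructs the Doob transform of $Y$. It proves [KY, Theorem 3.1] at the same time, and it uses neither assumption above. Section 6 answers the questions about those assumptions left open in [KY, Remarks 4.2 and 4.5].

Two ingredients are borrowed. The idea that an integrated resolvent solves the dual resolvent equation is from [WW]. Identity (7) below appears in [KY, Appendix B], where it is used to estimate $h$ near a non-singular endpoint. The new observation is that (7) and its derivative can be solved exactly, and that this supplies all the boundary information that (3) requires.

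## 3. Standard facts and a duality theorem

General coefficients cost nothing in the main step. In Sections 3 and 4, let $Y$ be a regular diffusion on $I$ with generator
$$
Lf=\tfrac12\sigma^2f''+bf'-cf=\frac1m\Big(\frac{f'}s\Big)'-cf .
$$
Here $\sigma>0$ is $C^1$, and $b$ and $c\ge0$ are continuous. The scale and speed *densities* are $s=\exp(-\int 2b/\sigma^2)$ and $m=2/(\sigma^2s)$. Boundary conditions, where needed, are killing, reflecting or elastic. Section 1 is the case $m=1$, $s=2$.

We use two textbook facts [BS, II.4, II.10, II.11], which are also the starting point of [KY].

**(F1)** The diffusion has a transition density $q_t(x,y)$ with respect to $m(y)\,dy$. It is symmetric in $x,y$ and jointly continuous on $(0,\infty)\times I\times I$.

**(F2)** For $\mu>0$ there are positive solutions $\psi$ (increasing) and $\varphi$ (decreasing) of $Lf=\mu f$ such that
$$
\psi'\varphi-\psi\varphi'=s,\qquad \int_0^\infty e^{-\mu t}q_t(x,y)\,dt=\psi(x\wedge y)\,\varphi(x\vee y). \tag{4}
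$$
If $l$ is non-singular, $\psi$ satisfies the boundary condition there, and likewise $\varphi$ at $r$. This last sentence is used only for Theorem 1(c).

We also use Girsanov's theorem for bounded drifts, Itô's formula for $C^1$ functions with locally Lipschitz derivative [KS, §§3.5, 3.7], and uniqueness of Laplace transforms.

For $h>0$ satisfying (1), set
$$
H_t(x,y)=\frac{e^{-\lambda t}}{h(x)}\int_y^r q_t(x,z)h(z)m(z)\,dz .
$$
By (1), $H_t(x,\cdot)$ is the tail of a probability distribution on $I$. Let $Z$ be the diffusion with generator
$$
\widehat Lf=\frac{h^2}{s}\Big(\frac{f'}{h^2m}\Big)'=\tfrac12\sigma^2f''+\Big(\sigma\sigma'-b-\sigma^2\frac{h'}h\Big)f', \tag{5}
$$
killed on leaving $I$. Its speed density is $s/h^2$. When $m=1$ and $s=2$, it is the process $Z$ of Section 1.

**Theorem 2.** *For $t>0$ and $y,x_1,x_2\in I$ with $x_1<x_2$,*
$$
H_t(x_2,y)-H_t(x_1,y)=\mathbb P_y(x_1<Z_t\le x_2). \tag{6}
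$$

If $Y$ is conservative, we may take $h=1$ and $\lambda=0$. Then (6) is exactly [KY, Theorem 3.1].

## 4. Proof of Theorem 2

Fix $\alpha>\max(0,-\lambda)$ and take $\psi,\varphi$ from (F2) with $\mu=\alpha+\lambda$. Define
$$
A(x)=\alpha\int_l^x\psi hm\,dz,\qquad B(x)=\alpha\int_x^r\varphi hm\,dz .
$$

**Lemma 3.** *The function $h$ is $C^2$ and $Lh=\lambda h$. The functions $A$ and $B$ are finite and $C^2$, with $\widehat LA=\alpha A$ and $\widehat LB=\alpha B$.*

*Proof.* Multiply (1) by $\alpha e^{-\mu t}$ and integrate over $t>0$. By Tonelli's theorem and (4),
$$
h=\varphi A+\psi B. \tag{7}
$$
So $A$ and $B$ are finite, hence continuous. Then $h$ is continuous, so $A$ and $B$ are $C^1$. Since $\varphi A'+\psi B'=0$,
$$
h'=\varphi'A+\psi'B. \tag{8}
$$
Thus $h$, $A$ and $B$ are $C^2$. Dividing (8) by $s$ and differentiating gives $(h'/s)'=(c+\mu)mh-\alpha mh$, that is, $Lh=\lambda h$.

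The linear system (7), (8) has determinant $s$, and its solution is
$$
A=\frac{\psi'h-\psi h'}s=\frac{h^2}s\Big(\frac\psi h\Big)',\qquad
B=\frac{\varphi h'-\varphi'h}s=-\frac{h^2}s\Big(\frac\varphi h\Big)'. \tag{9}
$$
By definition, $A'/(h^2m)=\alpha\psi/h$ and $B'/(h^2m)=-\alpha\varphi/h$. So (9) says precisely that $\widehat LA=\alpha A$ and $\widehat LB=\alpha B$. ∎

*Proof of Theorem 2.* For $x\in I$, put
$$
u_x(y)=\alpha\int_0^\infty e^{-\alpha t}H_t(x,y)\,dt=\frac{\alpha}{h(x)}\int_y^r\psi(x\wedge z)\varphi(x\vee z)h(z)m(z)\,dz .
$$
This is the tail of a continuous probability density. Hence $u_x$ is $C^1$, with $u_x(l+)=1$ and $u_x(r-)=0$. Explicitly,
$$
u_x(y)=\begin{cases}1-\varphi(x)A(y)/h(x),&y\le x,\\[2pt] \psi(x)B(y)/h(x),&y\ge x.\end{cases}
$$
By Lemma 3, $u_x'$ is locally Lipschitz and $(\alpha-\widehat L)u_x=\alpha\mathbf 1_{(l,x]}$ away from $x$. Therefore $v=u_{x_2}-u_{x_1}$ satisfies
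$$
(\alpha-\widehat L)v=\alpha\mathbf 1_{(x_1,x_2]}\quad\text{off }\{x_1,x_2\},\qquad v(l+)=v(r-)=0 .
$$

Let $\tau$ be the exit time of $Z$ from a compact interval $K\subset I$ with $y$ in its interior. Itô's formula gives
$$
v(y)=\mathbb E_y\big[e^{-\alpha\tau}v(Z_\tau)\big]+\alpha\,\mathbb E_y\int_0^\tau e^{-\alpha t}\mathbf 1_{(x_1,x_2]}(Z_t)\,dt .
$$
Let $K\uparrow I$. The first term is at most $\max_{\partial K}|v|$ in absolute value, so it tends to $0$. Since $\tau\uparrow\zeta$, monotone convergence gives
$$
v(y)=\alpha\int_0^\infty e^{-\alpha t}\,\mathbb P_y(x_1<Z_t\le x_2)\,dt .
$$
So the two sides of (6), which are bounded in $t$, have the same Laplace transform for all large $\alpha$.

Both sides are also continuous in $t>0$. For the right side this follows from (F1) for $Z$. For the left side, $H_t(x,y)$ and $1-H_t(x,y)$ are both integrals of nonnegative functions continuous in $t$. By Fatou's lemma both are lower semicontinuous, so $H_t(x,y)$ is continuous. Hence (6) holds for every $t>0$. ∎

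## 5. Proof of Theorem 1

Now $m=1$ and $s=2$.

**(a)** By (F1), $Z$ has the Lebesgue transition density $p^Z_t(x,y)=2\hat q_t(x,y)/h(y)^2$, where $\hat q_t$ is symmetric and continuous. By (2), $\widetilde P_t$ has the kernel
$$
\tilde p_t(x,y)=e^{-(\kappa+\lambda)t}\frac{h(y)}{h(x)}\,p_t^Z(x,y)=e^{-(\kappa+\lambda)t}\frac{h(x)}{h(y)}\,p^Z_t(y,x).
$$
By (6), $H_t(\cdot,y)$ is $C^1$ and $\partial_xH_t(x,y)=p_t^Z(y,x)$. This gives (3).

**(b)** Let $\tau$ be the exit time from a compact interval $K\subset I$ with $x$ in its interior. Since $\beta$ is bounded on $K$, Girsanov's theorem gives
$$
\mathbb E_x[(hf)(Z_t);\,t<\tau]=\mathbb E_x\Big[(hf)(W_t)\,e^{-\int_0^t\beta(W_u)dW_u-\frac12\int_0^t\beta^2(W_u)du};\ t<\tau\Big].
$$
By Itô's formula for $\log h$, on $\{t<\tau\}$ the exponential equals
$$
\frac{h(x)}{h(W_t)}\exp\int_0^t\tfrac12(\beta'-\beta^2)(W_u)\,du .
$$
From $Lh=\lambda h$ we get $\frac12(\beta'-\beta^2)=c+\lambda-\beta^2=\kappa+\lambda-\tilde c$. Substitute this and let $K\uparrow I$, using monotone convergence.

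**(c)** By symmetry it suffices to treat $l$. By (7) and (8),
$$
\beta=\frac{\varphi A}{h}\cdot\frac{\varphi'}\varphi+\frac{\psi B}{h}\cdot\frac{\psi'}\psi
$$
is a convex combination of $\varphi'/\varphi$ and $\psi'/\psi$.

The equation $f''=2(c+\mu)f$ has an integrable coefficient near the finite point $l$. By Gronwall's inequality, for each nonzero solution the vector $(f,f')$ has a finite nonzero limit at $l$. We have $\varphi(l+)>0$ because $\varphi$ is positive and decreasing. We have $\psi(l+)>0$ because otherwise $\psi'(l+)=\gamma\psi(l+)$ would vanish too.

So $\beta$ is bounded near $l$, and $\tilde c=\kappa+\beta^2-c$ is integrable there. ∎

## 6. The two assumptions of Kuznetsov and Yuan

This section is not needed for the proofs above.

**Assumption 4.3 always holds.** The Doob transform of $Y$ has scale density $s/h^2$ and speed density $h^2m$. With respect to its speed measure, its transition density is $e^{-\lambda t}q_t(x,y)/(h(x)h(y))$. By (4), its Green function at $\alpha$ is
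$$
(\psi/h)(x\wedge y)\,(\varphi/h)(x\vee y),
$$
so its fundamental solutions are $\psi/h$ and $\varphi/h$. By (9), their derivatives with respect to scale are $A$ and $-B$. Since $A$ and $B$ are convergent integrals, $A(l+)=B(r-)=0$. These are the reflecting boundary conditions. This confirms the expectation in [KY, Remark 4.5].

**Assumption 4.1 can fail.** On $I=\mathbb R$, let
$$
\beta(x)=\int_{-\infty}^x\sum_{n\ge1}n\,\big(1-n^3|z-n|\big)_+\,dz,\qquad h(x)=\exp\int_0^x\beta(z)\,dz,\qquad c=\tfrac12(\beta'+\beta^2).
$$
Then $\beta$ is $C^1$ and nondecreasing, with $0\le\beta\le\pi^2/6$ and $\beta'(n)\ge n$. In particular, $c$ is continuous and nonnegative. By Itô's formula,
$$
h(W_t)\,e^{-\int_0^tc(W_u)du}=h(W_0)\,e^{\int_0^t\beta(W_u)dW_u-\frac12\int_0^t\beta^2(W_u)du}.
$$
The right side is a martingale because $\beta$ is bounded, so $h$ is $0$-invariant. But $c-\beta^2=\frac12(\beta'-\beta^2)$ is unbounded above, so $\mathfrak m_h=\infty$. This answers the question in [KY, Remark 4.2].

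In this example no choice of $\kappa$ makes $\tilde c$ nonnegative. Theorem 1 still identifies (3) as the Feynman–Kac kernel of the potential $\tilde c$.
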